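\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\tp}{\mathsf T}

\begin{document}

\title[Maximal Rank of $3\times3\times3$ Tensors]{The Maximal Rank of $3\times3\times3$ Tensors over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal rank of $3\times3\times3$ tensors over every field. The \emph{rank} of a tensor is the least number of decomposable tensors that add up to it. By a theorem usually attributed to Kruskal, the maximal rank in this format is five over the real and the complex numbers. Over an arbitrary field, Lavrauw, Pavan and Zanella obtained the upper bound six. We prove that the maximal rank is five over every field with at least five elements, and that it is six over $\F_2$, $\F_3$ and $\F_4$. In particular, we find the tensor rank of every three-dimensional division algebra. The proof sorts tensors by the rational points of their determinantal cubics. When there is no smooth rational point, we use complete quadrilaterals, together with a normal form and a count of irreducible cubics in pencils if the field is finite.
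\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a field and let $U_1,U_2,U_3$ be three-dimensional vector spaces over $k$. A \emph{$3\times3\times3$ tensor} is a trilinear form $T:U_1\times U_2\times U_3\to k$. Its \emph{rank} $\rk T$ is the least $r$ such that
\begin{equation}\label{dec}
T(u,x,y)=\sum_{i=1}^r a_i(u)\,b_i(x)\,c_i(y)
\end{equation}
for some linear forms $a_i,b_i,c_i$ defined over $k$. Two tensors are \emph{equivalent} if they differ by linear isomorphisms of the three spaces; equivalent tensors have the same rank. After a choice of bases, $T$ is given by three $3\times3$ matrices $M_1,M_2,M_3$, called its \emph{slices}. Then $\rk T$ is the least number of rank one matrices whose span contains the slices. Let $R(k)$ denote the largest rank of a $3\times3\times3$ tensor over $k$.

The rank counts the multiplications needed to evaluate a bilinear map \cite{BCS}. It is also an isotopy invariant of division algebras, and it has been studied as such for finite semifields \cite{LS}. Unlike the rank of a matrix, it may drop when the field is extended. A bound over the algebraic closure $\overline k$ therefore does not carry over to $k$: one has to find a decomposition in which every term is rational.

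Kruskal \cite{Kr} stated that $R(\mathbb R)=5$, and the corresponding bound over algebraically closed fields goes back to Atkinson and Stephens \cite{AtS}. Proofs were given by Sumi, Miyazaki and Sakata \cite{SMS} for $\mathbb R$ and $\mathbb C$, and by Bremner and Hu \cite{BH} for algebraically closed fields of characteristic not $2$. Over these fields every cubic polynomial has a root. For an arbitrary field, Lavrauw, Pavan and Zanella \cite{LPZ} proved that $R(k)\le6$. On the other hand, multiplication in $k[t]/(t^3)$ has rank at least $5$ by the Alder--Strassen bound \cite{AlS}. Thus
\begin{equation}\label{56}
5\le R(k)\le 6\qquad\text{for every field $k$}.
\end{equation}
It is well known that the value $6$ occurs for $\F_2$ and $\F_3$. To our knowledge, $R(k)$ has not been determined for $\mathbb Q$, for the $p$-adic fields, or for finite fields in general.

Our purpose is to decide between the two values in \eqref{56} for all fields.

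\begin{thm}\label{main}
For every field $k$,
\[
R(k)=\begin{cases}5&\text{if }|k|\ge5,\\ 6&\text{if }|k|\le4.\end{cases}
\]
\end{thm}

The approach is as follows. Attached to $T$ are the three ternary cubic forms
\[
F_1(u)=\det T(u,\cdot,\cdot),\qquad F_2(x)=\det T(\cdot,x,\cdot),\qquad F_3(y)=\det T(\cdot,\cdot,y).
\]
A \emph{smooth rational point} of a ternary form is a zero in $\mathbb P^2(k)$ at which some partial derivative is nonzero. We distinguish three classes of tensors.
\begin{itemize}
\item[(I)] Some $F_i$ has a smooth rational point.

\medskip
\item[(II)] $T$ is not in Class I, and some $F_i$ equals $c\,\ell^3$, where $c\in k$ (possibly $0$) and $\ell$ is a linear form over $k$.

\medskip
\item[(III)] All other tensors.
\end{itemize}
Classes I and II yield to direct matrix computations. Class III contains the division algebras, and it is where the difficulty lies. We write a tensor in this class as a rank one tensor plus a symmetric net of rank at most four, the four terms being the sides of a complete quadrilateral. Over an infinite field, the quadrilateral can be placed so that all the remaining equations are linear. This requires points in general position, which a small field may not have. Over $\F_q$ we show instead that each tensor in Class III is equivalent to one of $q$ tensors $T_n$, $n\in\F_q$. We then construct tensors of rank at most five from a singular cubic curve and prove that they realize every $n$ when $q\ge5$.

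Sections~\ref{sI} and \ref{sII} treat Classes I and II. Sections~\ref{sK} and \ref{sQ} supply two tools for Class III: a description of its tensors by cubic extensions, and a lemma on quadrilaterals. Class III is settled in Section~\ref{sInf} for infinite fields and in Section~\ref{sFin} for finite fields. Section~\ref{sSmall} deals with $|k|\le4$ and completes the proof of Theorem~\ref{main}. Two examples are worked out in Section~\ref{sEx}. No computer calculation is used.

Throughout, ``rational'' means defined over $k$, and $\langle\ \rangle$ denotes the linear span. We write $e_i$ for the standard column vectors, $E_{ij}$ for the matrix units, and $\adj M$ for the adjugate of $M$. Since permuting $U_1,U_2,U_3$ does not change the rank, we may assume $i=1$ in the definitions of Classes I and II.

\section{Class I}\label{sI}

\begin{lem}\label{2x2}
Any three $2\times2$ matrices over $k$ lie in the span of three matrices of rank one.
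\end{lem}

\begin{proof}
They lie in a hyperplane $\{X:\Tr(CX)=0\}$, where $C\ne0$. After row and column operations, $C=E_{11}$ or $C=I$. The hyperplane is spanned by $E_{12}$, $E_{21}$ and $E_{22}$ in the first case, and by $E_{12}$, $E_{21}$ and $\left[\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right]$ in the second.
\end{proof}

\begin{thm}\label{thmI}
Over any field, a tensor in Class I has rank at most $5$.
\end{thm}

\begin{proof}
We can choose the slices so that $\det(M_1+tM_2)$ has a simple root at $t=0$. Then $M_1$ has rank $2$, and we may assume $M_1=\diag(0,1,1)$. The $(1,1)$ entry of $M_2$ is the coefficient of $t$ in $\det(M_1+tM_2)$, so it is nonzero. Use this entry to clear the rest of the first row and column of $M_2$; this leaves $M_1$ unchanged. Now
\[
M_1=\begin{bmatrix}0&0\\0&I\end{bmatrix},\qquad
M_2=\begin{bmatrix}*&0\\0&A\end{bmatrix},\qquad
M_3=\begin{bmatrix}*&r\\c&B\end{bmatrix},
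\]
where $A$ and $B$ are $2\times2$. Apply Lemma~\ref{2x2} to $I$, $A$ and $B-cr$. The three resulting matrices, placed in the lower right corner, together with $E_{11}$ and $\left[\begin{smallmatrix}1&r\\c&cr\end{smallmatrix}\right]$, span a space containing the slices.
\end{proof}

\section{Class II}\label{sII}

Put $P_i=E_{1i}+E_{i1}$ for $i=2,3$. We need the following case of Kronecker's classification of pencils, which holds over any field \cite{Di}. If $M_1,M_2$ are $3\times3$ matrices and $\det(xM_1+yM_2)$ is the zero polynomial, then either $M_1$ and $M_2$ have a common nonzero left or right kernel vector, or row and column operations take $(M_1,M_2)$ to $(P_2,P_3)$.

The next lemma is a special case of the known results on the rank of pencils \cite{Ja}.

\begin{lem}\label{pencil}
If $|k|\ge3$, any two $3\times3$ matrices lie in the span of four matrices of rank one.
\end{lem}

\begin{proof}
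First assume $\det(xM_1+yM_2)=0$. The pair $(P_2,P_3)$ involves only four matrix units. If there is a common kernel vector, the tensor has format $2\times2\times3$ up to order, and Lemma~\ref{2x2} applies.

Otherwise the pencil has an invertible member because $|\mathbb P^1(k)|\ge4$, and we may assume that the pair is $(I,A)$. If $A$ is not similar to a companion matrix, then $A-cI$ has rank at most one for some $c\in k$, and we are done. If $A$ is a companion matrix, changing its last column produces a matrix with three distinct eigenvalues in $k$. So $A$ is a diagonalizable matrix plus a matrix of rank at most one.
\end{proof}

\begin{thm}\label{thmII}
If $|k|\ge4$, a tensor in Class II has rank at most $5$.
\end{thm}

\begin{proof}
Choose the slices so that $M=xM_1+yM_2+zM_3$ has determinant $cz^3$. Suppose that $M_1$ and $M_2$ have a common kernel vector, say their first columns are zero. The first column of $M$ is then a tensor of rank at most $1$. The other two columns form a $3\times3\times2$ tensor, which has rank at most $4$ by Lemma~\ref{pencil}.

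We may therefore assume $(M_1,M_2)=(P_2,P_3)$. Subtracting a combination of these from $M_3$, we get $M_3=\left[\begin{smallmatrix}a&r\\0&B\end{smallmatrix}\right]$. With $X=(x,y)$,
\[
\det M=z^3a\det B-z\,(X+zr)\adj(B)X^{\tp}.
\]
Hence $B$ is alternating and $r\adj(B)=0$. If $B=0$, the slices involve only five matrix units. If $B\ne0$, then $r=0$, and after scaling,
\[
M_3=aE_{11}+E_{23}-E_{32}.
\]
Multiplying the third row and the third column by $d\in k^*$ and rescaling the slices replaces $a$ with $a/d$. So it suffices to treat $a=0$ and one nonzero value of $a$.

\medskip
{\bf Case 1.} Assume $\ch k\ne2$. The span of the four matrices $(e_1\pm e_i)(e_1\pm e_i)^{\tp}$, $i=2,3$, contains $P_i$ and $E_{11}+E_{ii}$. If $a=s^{-1}-s$ with $s\in k^*$, then
\[
M_3+s(E_{11}+E_{22})-s^{-1}(E_{11}+E_{33})=\begin{bmatrix}0&0&0\\0&s&1\\0&-1&-s^{-1}\end{bmatrix}
\]
has rank one. We obtain $a=0$ from $s=1$, and $a\ne0$ from any $s\ne0,\pm1$.

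\medskip
{\bf Case 2.} Assume $\ch k=2$. Choose $s\ne0,1$ and let $Q_i=(e_1+e_i)(e_1+se_i)^{\tp}$. Since $Q_i+Q_i^{\tp}=(1+s)P_i$, the span of $Q_2,Q_2^{\tp},Q_3,Q_3^{\tp}$ contains $P_2$ and $P_3$. If $a=(1+t)(s^{-1}+t)$ with $t\in k$, then
\[
M_3+s^{-1}(Q_2+Q_3)+t(P_2+P_3)=\begin{bmatrix}a&1+t&1+t\\s^{-1}+t&1&1\\s^{-1}+t&1&1\end{bmatrix}
\]
has rank one. We obtain $a=0$ from $t=1$, and $a\ne0$ from $t=0$.
\end{proof}

\begin{rmk}\rm
For $a=0$ the tensor above is the $3\times3$ determinant. Its rank was shown to be at most $5$ by Derksen \cite{De} when $\ch k\ne2$, and by Krishna and Makam \cite{KM} in general.
\end{rmk}

\section{Cubic Extensions}\label{sK}

\begin{lem}\label{points}
Let $F$ be a ternary cubic form over $k$ that has no smooth rational point and is not of the form $c\,\ell^3$ over $k$.
\begin{itemize}
\item[(i)] If $k=\F_q$, then $F$ is a constant times the product of three pairwise nonproportional conjugate linear forms over $\F_{q^3}$.
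\item[(ii)] $F$ has finitely many rational points, and some rational line contains none of them.
\end{itemize}
\end{lem}

\begin{proof}
If $F$ had a rational linear factor, it would have one of multiplicity one. The corresponding line has at least three rational points, of which at most two lie on the complementary conic. The others would be smooth. Hence $F$ is irreducible over $k$.

Let $k=\F_q$. A smooth cubic has a rational point by the Hasse bound. A singular absolutely irreducible cubic has normalization $\mathbb P^1$, and so has at least $q-1$ smooth rational points. Thus $F$ is not absolutely irreducible, which gives (i). A rational point of $F$ lies on all three conjugate lines, so there is at most one. This gives (ii).

Let $k$ be infinite. All rational points of $F$ are singular. If there were infinitely many, two of them would lie on a multiple component of $F$ over $\overline k$. That component would be a rational line, which is impossible. Finally, over an infinite field any finite set of points is avoided by some line.
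\end{proof}

Let $K/k$ be a field extension of degree $3$, not necessarily separable, with norm $N$. Let $x\mapsto x^\#$ be the quadratic map $K\to K$ such that $xx^\#=N(x)$. Let $\varphi_1,\varphi_2$ be a basis of the space of linear forms on $K$ that vanish on $k$. For a bilinear form $\beta$ on $K\times K$, let $T(K,\beta)$ be the tensor with $U_2=U_3=K$ whose slices are
\[
\varphi_1(xy),\qquad\varphi_2(xy),\qquad\beta(x,y).
\]
We put
\begin{equation}\label{G}
G(x)=\beta(x,x^\#).
\end{equation}

\begin{prop}\label{form}\
\begin{itemize}
\item[(i)] If $F_1$ has no rational point on some rational line, then $T$ is equivalent to a tensor $T(K,\beta)$ in such a way that this line corresponds to the first two slices. In particular, this applies to Class III.
\item[(ii)] For $T(K,\beta)$, the form $F_2$ is a nonzero constant times $G$.
\item[(iii)] For $\gamma\in K^*$, the substitution $(x,y)\mapsto(\gamma x,\gamma^{-1}y)$ fixes the first two slices and replaces $G(x)$ with $G(\gamma x)/N(\gamma)$.
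\end{itemize}
\end{prop}

\begin{proof}
(i) Let the slices $M_1,M_2$, viewed as bilinear forms, span the line. Then $M_1$ is nondegenerate, and $M_2(x,y)=M_1(Ax,y)$ for an operator $A$ on $U_2$ with irreducible characteristic polynomial. Thus $K=k[A]$ is a cubic extension, and we may identify $U_2$ with $K$ as a $K$-module. Fix a linear form $\varphi\ne0$ on $K$ and identify $U_3$ with $K$ so that $M_1(x,y)=\varphi(xy)$. Then $M_2(x,y)=\varphi(Axy)$. The forms $w\mapsto\varphi(w)$ and $w\mapsto\varphi(Aw)$ are independent, with common kernel $k\delta$, say. Replace $y$ with $\delta y$.

(ii) For an invertible $x\in K\otimes\overline k$, substitute $y=x^{-1}w$. Then $F_2(x)$ is $N(x)$ times the determinant of the three linear forms $\varphi_1(w)$, $\varphi_2(w)$, $\beta(x,x^{-1}w)$. This determinant is a nonzero constant times the value of the third form at $w=1$.

(iii) This follows from $(\gamma x)^\#=N(\gamma)\gamma^{-1}x^\#$.
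\end{proof}

\section{Complete Quadrilaterals}\label{sQ}

The following lemma is a form of Hesse's classical theorem on quadrilaterals whose opposite vertices are conjugate with respect to a conic; see \cite{Do} for background. We include a proof that is valid in every characteristic.

\begin{lem}\label{hesse}
Let $z_1,z_2,z_3,z_4$ be vectors in a three-dimensional space, any three of which are independent. Let $\ell_i\ne0$ be a linear form vanishing at $z_i$ and $z_{i+1}$, with indices modulo $4$. Then every symmetric bilinear form $S$ with
\begin{equation}\label{conj}
S(z_1,z_3)=S(z_2,z_4)=0
\end{equation}
is a linear combination of the four forms $\ell_i(x)\ell_i(y)$.
\end{lem}

\begin{proof}
The two conditions in \eqref{conj} are independent. Indeed, if $\ell\ne0$ vanishes at $z_1$ and $z_3$, then $\ell(x)\ell(y)$ satisfies only the first, and similarly for the second. So \eqref{conj} defines a space of dimension $4$, and this space contains each $\ell_i(x)\ell_i(y)$.

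The line $\ell_i=0$ meets its two neighbors in the distinct points $z_i$ and $z_{i+1}$. Hence any three of the $\ell_i$ are independent. Suppose $\sum_ic_i\ell_i(x)\ell_i(y)=0$, and put $x=z_j$. Exactly two of the $\ell_i(z_j)$ are nonzero, so the two corresponding $c_i$ vanish. Letting $j$ vary shows that all $c_i$ are $0$.
\end{proof}

\section{Class III with $k$ Infinite}\label{sInf}

\begin{thm}\label{thmInf}
If $k$ is infinite, a tensor in Class III has rank at most $5$.
\end{thm}

\begin{proof}
By Proposition~\ref{form}, we may assume $T=T(K,\beta)$. The cubic $G$ has no smooth rational point, and it has finitely many rational points by Lemma~\ref{points}. By Proposition~\ref{form} (iii), we may also assume $G(1)\ne0$.

\medskip
{\bf Step 1.} A line and a conic.

The alternating form $\omega(x,y)=\beta(x,y)-\beta(y,x)$ has a vector $b\ne0$ in its radical. If $b\notin k$, then $b^2\notin k$, so $b$ and $b^\#$ are independent. We can therefore choose a two-dimensional subspace $\langle z,b\rangle$, the kernel of a linear form $\ell$, such that
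\begin{equation}\label{bsharp}
\ell(b^\#)\ne0\quad\text{if }b\notin k.
\end{equation}
Put $z_s=z+sb$ and $\theta=z/b\notin k$. Then
\[
z_s^\#=b^\#\bigl(s^2+(\Tr\theta-\theta)s+\theta^\#\bigr).
\]
Since $\theta^\#$ is a monic quadratic polynomial in $\theta$, the coefficients of $s^2,s,1$ form a basis of $K$. Consequently,
\begin{equation}\label{span}
\text{no nonzero linear form vanishes at $z_s^\#$ for all $s\in k$.}
\end{equation}

\medskip
{\bf Step 2.} The rational function $G(z_s)/\ell(z_s^\#)$ is not constant.

Assume to the contrary that $G(z_s)=c\,\ell(z_s^\#)$ in $k[s]$. Since $G$ has finitely many rational points, $c\ne0$. Comparing the coefficients of $s^3$ gives $G(b)=0$, whence $b\notin k$. Comparing the coefficients of $s^2$ shows that the derivative of $G$ at $b$ in the direction $z$ is $c\,\ell(b^\#)$, which is nonzero by \eqref{bsharp}. So $b$ is a smooth rational point of $G$, a contradiction.

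\medskip
{\bf Step 3.} Choice of the quadrilateral.

Consider the following polynomials in $s$ and $t$:
\begin{gather}
s-t,\quad\ell(z_s^\#),\quad\ell(z_t^\#),\quad\det(z_s,z_s^\#,z_t^\#),\quad\det(z_t,z_s^\#,z_t^\#),\label{c1}\\
\det(b,z_s^\#,z_t^\#),\qquad G(z_s)\ell(z_t^\#)-G(z_t)\ell(z_s^\#).\label{c2}
\end{gather}
None of them is zero. For $\ell(z_s^\#)$ and $\ell(z_t^\#)$ this is \eqref{span}, and for the last one it is Step~2. If $\ell(z_s^\#)\ne0$, then $z_s^\#$ is independent of $z_s$ and of $b$. So $\det(z_s,z_s^\#,\cdot)$ and $\det(b,z_s^\#,\cdot)$ are nonzero linear forms, and \eqref{span} applies again. The remaining determinant is covered by symmetry.

As $k$ is infinite, we can fix $s,t\in k$ at which none of these polynomials vanishes. By \eqref{c1}, any three of $z_s,z_t,z_s^\#,z_t^\#$ are independent.

\medskip
{\bf Step 4.} The fifth term.

By \eqref{c2}, there is a linear form $\mu$ with
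\[
\mu(b)=0,\qquad\mu(z_s^\#)=G(z_s),\qquad\mu(z_t^\#)=G(z_t),
\]
and $\mu$ is not a multiple of $\ell$. Hence $\mu(z)\ne0$. Define
\[
\lambda(y)=\frac{\mu(y)-\omega(z,y)}{\mu(z)}.
\]
Then $\lambda(z)=1$ and $\lambda(b)=0$. The alternating forms $\omega(x,y)$ and $\lambda(x)\mu(y)-\lambda(y)\mu(x)$ both factor through the two-dimensional space $K/kb$, and they agree for $x=z$. So they are equal, which means that
\[
\beta'(x,y)=\beta(x,y)-\lambda(x)\mu(y)
\]
is symmetric. Moreover, $\beta'(z_s,z_s^\#)=G(z_s)-\mu(z_s^\#)=0$, and likewise $\beta'(z_t,z_t^\#)=0$.

The symmetric forms $\varphi_1(xy)$ and $\varphi_2(xy)$ vanish on the same two pairs, because $xx^\#\in k$. By Lemma~\ref{hesse}, these two forms and $\beta'$ lie in the span of four forms of rank one. Adding $\lambda(x)\mu(y)$ completes the proof.
\end{proof}

\section{Class III with $k=\F_q$}\label{sFin}

In this section $k=\F_q$ and $K=\F_{q^3}\subset\overline k$. The index $j$ runs over $\mathbb Z/3\mathbb Z$.

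\subsection{The tensors $T_n$}\

The embeddings $x\mapsto x^{q^j}$ give coordinates $x_0,x_1,x_2$ on $K\otimes\overline k$. Let $A_0,A_1,A_2$ be the coordinate points of the corresponding projective plane. Frobenius maps $x_j$ to $x_{j+1}$ and $A_j$ to $A_{j+1}$.

Over $\overline k$, the first two slices of $T(K,\beta)$ span the forms $\sum_ja_jx_jy_j$ with $\sum_ja_j=0$. Therefore, for a point $x$ of the plane,
\begin{equation}\label{dep}
\varphi_1(x\,\cdot\,)\text{ and }\varphi_2(x\,\cdot\,)\text{ are dependent}\iff x\in\{A_0,A_1,A_2\}.
\end{equation}
We have $x^\#=(x_1x_2,x_2x_0,x_0x_1)$. It follows that the linear map $\beta\mapsto G$ of \eqref{G} has kernel $\langle\varphi_1(xy),\varphi_2(xy)\rangle$, and that its image consists of the cubics with no terms $x_j^3$. In particular, the cubic $G$, up to a nonzero constant, determines $T(K,\beta)$ up to equivalence.

For $c\in K$, the cubic $N(x-cx^q)$ has no terms $x_j^3$, so it defines a tensor. The substitution $x\mapsto\gamma x$ replaces $c$ with $c\gamma^{q-1}$. By Proposition~\ref{form} (iii) and Hilbert's Theorem~90, the equivalence class of this tensor depends only on $n=N(c)$. We denote it by $T_n$, $n\in k$.

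The tensor $T_0$ is the multiplication of $K$: take $\beta(x,y)=\varphi(xy)$ with $\varphi(1)=1$. Evaluating a product of two quadratic polynomials at five points of $\mathbb P^1(k)$ and interpolating gives the standard bound
\begin{equation}\label{T0}
\rk T_0\le5\quad\text{if }q\ge4.
\end{equation}

\begin{prop}\label{Tn}
Suppose that $G$ is a nonzero constant times $L_0L_1L_2$, where the $L_j$ are nonzero linear forms and Frobenius maps $L_j$ to $L_{j+1}$. Then $T(K,\beta)$ is equivalent to some $T_n$. If, moreover, $L_i(A_j)=0$ exactly when $i=j$, then we may take
\begin{equation}\label{n}
n=-\prod_j\frac{L_{j+1}(A_j)}{L_{j+2}(A_j)}.
\end{equation}
In particular, every tensor in Class III is equivalent to some $T_n$.
\end{prop}

\begin{proof}
Write $L_0=a_0x_0+a_1x_1+a_2x_2$ with $a_i\in K$. The coefficient of $x_0^3$ in $L_0L_1L_2$ is $a_0a_2^qa_1^{q^2}$, so some $a_i$ is $0$. Hence one of the $L_j$ is proportional to $x_0-cx_1$ for some $c\in K$, and $G$ is proportional to $N(x-cx^q)$.

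Under the additional hypothesis, $c\ne0$, and $L_j$ is proportional to $x_{j+1}-c^{q^{j+1}}x_{j+2}$. The right side of \eqref{n} is unaffected by scaling the $L_j$ or the $A_j$, and it equals $-\prod_j(-c^{q^{j+2}})=N(c)$. The last assertion follows from Lemma~\ref{points} and Proposition~\ref{form}.
\end{proof}

\begin{rmk}\rm
For $n\ne0,1$, the tensors $T_n$ are division algebras; see Section~\ref{sSmall}. By Menichetti's theorem \cite{Me}, they are Albert's generalized twisted fields up to isotopy. We do not use this fact.
\end{rmk}

\subsection{A construction from a singular cubic}\

It is classical that a point of order two on a plane cubic gives a symmetric determinantal representation \cite{Do}. We use an explicit version of this for a singular cubic. Its smooth points form the group $(\Gamma,\oplus)$ of Table~\ref{tb}, where $o$ is the identity, $\tau$ has order $2$, and $\sigma$ is an automorphism that plays the role of Frobenius.

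\begin{table}[ht]
\caption{The group $\Gamma$}\label{tb}
\renewcommand*{\arraystretch}{1.4}
\centering
\begin{tabular}{c|c|c|c|c}
\hline
$q$&$(\Gamma,\oplus)$&$o$&$\tau$&$\sigma(g)$\\ \hline
$q\ge7$ odd&$(\overline k^{\,*},\,\cdot\,)$&$1$&$-1$&$g^q$\\
$q\ge8$ even&$(\overline k,+)$&$0$&$1$&$g^q$\\
$q=5$&$(\overline k^{\,*},\,\cdot\,)$&$1$&$-1$&$g^{-5}$\\ \hline
\end{tabular}
\end{table}

Let $\Gamma_d$ be the subgroup fixed by $\sigma^d$. For $g\in\Gamma_3$, put
\[
g_j=\sigma^j(g),\qquad S(g)=g_0\oplus g_1\oplus g_2\in\Gamma_1,\qquad m_g(t)=\prod_j(t-g_j).
\]
If $S(g)=o$, then $g\ne\tau$. If also $g\ne o$, we define
\[
h(g)=\frac{m_g(o)}{m_g(\tau)}\ne0.
\]

\begin{prop}\label{constr}
Let $e,f\in\Gamma_3\setminus\{o\}$ satisfy $S(e)=S(f)=o$ and $f\ne\sigma(e)$. Suppose that there is $v\in\Gamma_3$ such that
\begin{itemize}
\item[(a)] $v_2\ominus v_1=f\ominus e$, and
\item[(b)] $S(v)=a\oplus b\oplus c$, where $a,b,c\in\Gamma_1$ are distinct modulo $\{o,\tau\}$.
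\end{itemize}
Then $n=h(e)/h(f)$ lies in $k^*$, and $\rk T_n\le5$.
\end{prop}

\begin{proof}
Put $\nu=S(v)$, $\lambda=\nu\oplus\tau$, $u=v_1\ominus e$ and $w=\lambda\ominus u\ominus v$. Then $S(u)=\nu$, $S(w)=\lambda$, and
\begin{equation}\label{diff}
v_1\ominus u_0=e,\quad v_2\ominus u_0=f,\quad w_1\ominus u_0=\tau\ominus f_2,\quad w_2\ominus u_0=\tau\ominus e_1.
\end{equation}
If $\sigma(u)=u$, then $\sigma(e)=f$. Hence $u_0,u_1,u_2$ are distinct.

\medskip
{\bf Step 1.} The plane and the cubic curve.

For $\gamma\in\Gamma_1$, let $V_\gamma$ be the $\overline k$-span of the monic cubics in $t$ whose roots lie in $\Gamma$ and have $\oplus$-sum $\gamma$. Explicitly,
\[
V_\gamma=\langle t^3-\gamma,\ t^2,\ t\rangle\ \ (q\text{ odd}),\qquad V_\gamma=\langle t^3+\gamma t^2,\ t,\ 1\rangle\ \ (q\text{ even}).
\]
Applying $\sigma$ to the roots of these monic cubics extends to a $q$-semilinear bijection of $V_\gamma$. For $q\ne5$ it is the map $p\mapsto p^{(q)}$ that raises the coefficients to the $q$th power. For $q=5$ it is $p(t)\mapsto-\gamma t^3p^{(q)}(1/t)$. Its fixed vectors form a $k$-structure on $V_\gamma$, and the words ``rational'' and ``Frobenius'' refer to this structure.

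Let $V=V_\lambda$ and $W=V_\nu$. Then $m_w\in V$ and $m_u,m_v\in W$ are rational. We regard the elements of $V$ as linear forms on the plane $\mathbb P(V^*)$. Let $P(t)\in V^*$ and $\varepsilon(t)\in W^*$ denote evaluation at $t$. Distinct elements $g\in\Gamma$ give distinct projective points $P(g)$, and Frobenius maps $P(g)$ to $P(\sigma(g))$. The same holds for $\varepsilon$. The points $P(t)$ trace out an irreducible cubic curve $C$. Restricting a form to $C$ amounts to multiplying out the corresponding polynomials in $t$.

\medskip
{\bf Step 2.} A symmetric net of rank at most four.

Let $p_1,\dots,p_4\in W$ be the monic cubics with roots
\[
(a,\,b,\,c),\quad(a,\,b\oplus\tau,\,c\oplus\tau),\quad(a\oplus\tau,\,b,\,c\oplus\tau),\quad(a\oplus\tau,\,b\oplus\tau,\,c).
\]
Let $\ell_i\in V$ be obtained from $p_i$ by adding $\tau$ to each root. All these are rational, and the product $\ell_i(t)p_i(t)$ does not depend on $i$.

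Any two of the $p_i$ share exactly one root, and it is not a root of the other two. So any three of the $p_i$ are independent, and the same is true of the $\ell_i$. Thus $\sum_i\gamma_ip_i=0$ for some $\gamma_1,\dots,\gamma_4\in k^*$. Using a rational basis to write the elements of $W$ and $W^*$ as columns, define
\[
M=\sum_{i=1}^4\gamma_i\,\ell_i\,p_ip_i^{\tp}.
\]
This is a symmetric matrix of rational linear forms on $V^*$. We have
\begin{equation}\label{ker}
M(P(t))\,\varepsilon(t)=\sum_i\gamma_i\,\ell_i(t)p_i(t)\,p_i=0.
\end{equation}
On the other hand, $M$ is invertible at a general point of the line $\ell_4=0$. Hence $\det M=0$ is the equation of $C$.

By \eqref{ker} and symmetry, $\adj M(P(t))=s\,\varepsilon(t)\varepsilon(t)^{\tp}$ for some $s\in\overline k(t)$. The entries on the left are polynomials of degree at most $6$. The entries of $\varepsilon(t)$ have no common factor, and one of them has degree $3$. So $s$ is a constant. It is nonzero: exactly two of the $\ell_i$ vanish at $a$, so $M(P(a))$ has rank $2$. Therefore the rational quadratic form
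\[
Q=m_v^{\tp}\adj(M)\,m_u
\]
restricts on $C$ to $s\,m_u(t)m_v(t)$.

\medskip
{\bf Step 3.} Three conjugate lines.

Let $L_j=(t-u_j)(t-v_j)(t-w_j)\in V$. Frobenius maps $L_j$ to $L_{j+1}$. Put $D=u_0u_1u_2$ for odd $q$ and $D=1$ for even $q$. From \eqref{diff} and $S(e)=S(f)=o$, we obtain
\begin{align*}
\prod_j(u_j-v_{j+1})&=D\,m_e(o),&\prod_j(u_j-w_{j+1})&=-D\,m_f(\tau),\\
\prod_j(u_j-v_{j+2})&=D\,m_f(o),&\prod_j(u_j-w_{j+2})&=-D\,m_e(\tau).
\end{align*}
Also $\prod_j(u_j-u_{j+1})=-\prod_j(u_j-u_{j+2})$. All six products are nonzero. Hence $L_i(u_j)=0$ exactly when $i=j$, and
\begin{equation}\label{ratio}
-\prod_j\frac{L_{j+1}(u_j)}{L_{j+2}(u_j)}=\frac{h(e)}{h(f)}.
\end{equation}
In particular, the three lines $L_j=0$ are distinct. So none of them is rational, and their union has at most one rational point.

\medskip
{\bf Step 4.} The fifth term.

The cubic forms $L_0L_1L_2$ and $s^{-1}m_wQ$ have the same restriction to $C$. Thus
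\[
L_0L_1L_2=\alpha\det M+s^{-1}m_wQ
\]
for a constant $\alpha$. We have $\alpha\ne0$, since no $L_j$ is proportional to the rational form $m_w$. The forms $L_0L_1L_2$, $\det M$ and $m_wQ$ are rational, and the last two are independent. So $\alpha,s\in k^*$. Put
\[
\widetilde M=M+(\alpha s)^{-1}m_w\cdot m_um_v^{\tp}.
\]
By the formula for the determinant of a rank one perturbation,
\[
\det\widetilde M=\det M+(\alpha s)^{-1}m_wQ=\alpha^{-1}L_0L_1L_2.
\]
The trilinear form $T(\xi,X,\eta)=\xi^{\tp}\widetilde M(X)\eta$ is a tensor over $k$ with $\rk T\le5$ and $F_2=\alpha^{-1}L_0L_1L_2$.

\medskip
{\bf Step 5.} Identification of $T$.

Let $\Lambda$ be the rational line $\xi^{\tp}m_u=0$ in $\mathbb P(W^*)$. It contains the three conjugate points $\varepsilon(u_j)$, and \eqref{ker} gives
\begin{equation}\label{zero}
T(\varepsilon(u_j),P(u_j),\cdot)=0.
\end{equation}
So $F_1$ vanishes at these three points.

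We claim that $F_1$ does not vanish on all of $\Lambda$. Otherwise, for each rational $\xi\in\Lambda$ there is a rational $X\ne0$ with $T(\xi,X,\cdot)=0$. This $X$ is a rational point of $F_2$, so by Step~3 it is the same point $X_0$ for every $\xi$. Hence the symmetric matrix $M(X_0)$ equals $d\,m_um_u^{\tp}$ for some $d\in k$. Each $p_i$ vanishes at $a$ or at $a\oplus\tau$, so
\[
0=\varepsilon(a)^{\tp}M(X_0)\,\varepsilon(a\oplus\tau)=d\,m_u(a)\,m_u(a\oplus\tau).
\]
Since $m_u$ has no root in $\Gamma_1$, we get $M(X_0)=0$. The matrices $p_ip_i^{\tp}$ are independent, as in the proof of Lemma~\ref{hesse}. So all $\ell_i(X_0)=0$, whence $X_0=0$. This contradiction proves the claim.

It follows that $F_1$ has no rational point on $\Lambda$. By Proposition~\ref{form}, $T$ is equivalent to some $T(K,\beta)$ with $G$ proportional to $L_0L_1L_2$. By \eqref{zero} and \eqref{dep}, the points $P(u_j)$ become $A_0,A_1,A_2$, in the same cyclic order because Frobenius determines both orders. The proposition now follows from \eqref{n} and \eqref{ratio}.
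\end{proof}

\subsection{The case $q\ge8$}\

Here $\Gamma_3=K^*$ and $S$ is the norm when $q$ is odd, while $\Gamma_3=K$ and $S$ is the trace when $q$ is even. Let $\mathcal E=\{e\in K\setminus k:S(e)=o\}$. Then $h$ maps $\mathcal E$ to $k^*$.

\begin{lem}\label{half}
We have $|h(\mathcal E)|>(q-1)/2$.
\end{lem}

\begin{proof}
Fix $s\in k^*$, and first let $q$ be odd. If $e\in\mathcal E$ and $h(e)=s$, then $m_e=t^3-At^2+Bt-1$ is irreducible over $k$, and
\[
A-B=s(2+A+B).
\]
This equation defines a family of $q$ monic cubics $g+yg_1$, $y\in k$, where $g_1\ne0$ has degree at most $2$. Each $r\in k$ with $g_1(r)\ne0$ is a root of some member, and each member has at most three roots. So at least $(q-2)/3$ members are reducible, and at most $(2q+2)/3$ are irreducible. Hence $h$ takes the value $s$ at most $2q+2$ times. Since $|\mathcal E|\ge q^2+q-2$,
\[
|h(\mathcal E)|\ge\frac{(q-1)(q+2)}{2q+2}>\frac{q-1}2.
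\]

Now let $q$ be even. Then $m_e=t^3+Bt+C$ with $C=s(1+B+C)$. The same argument applies with $\deg g_1\le1$, and $h$ takes the value $s$ at most $2q+1$ times. Since $|\mathcal E|=q^2-1$, we get $|h(\mathcal E)|\ge(q^2-1)/(2q+1)>(q-1)/2$.
\end{proof}

\begin{prop}\label{q8}
If $q\ge8$, then $\rk T_n\le5$ for all $n\in k^*$.
\end{prop}

\begin{proof}
By Lemma~\ref{half}, the subsets $h(\mathcal E)$ and $n\,h(\mathcal E)$ of $k^*$ intersect. So $n=h(e)/h(f)$ for some $e,f\in\mathcal E$. If $n\ne1$, then $f\ne\sigma(e)$ because $h(\sigma(e))=h(e)$. If $n=1$, we take $f=e$. Hilbert's Theorem~90 gives $v\in\Gamma_3$ satisfying condition (a) of Proposition~\ref{constr}. It remains to check (b).

If $q$ is odd, $k^*/\{\pm1\}$ is cyclic of order $d\ge4$. The sums of three distinct integers from $\{0,\dots,d-1\}$ are the $3d-8\ge d$ consecutive integers $3,\dots,3d-6$. Hence $S(v)=\pm abc$ with $a,b,c$ distinct modulo $\pm1$, and the sign can be absorbed in $a$.

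If $q$ is even, replace $v$ with $v+S(v)$, so that $S(v)=0$. Choose $a,b\in k$ such that $1,a,b$ are independent over $\F_2$, and let $c=a+b$.
\end{proof}

\subsection{The cases $q=7$ and $q=5$}\

\begin{prop}\label{q57}
If $q=7$ or $5$, then $\rk T_n\le5$ for all $n\in k^*$.
\end{prop}

\begin{proof}
We again apply Proposition~\ref{constr}. If $m_e=t^3-At^2+Bt-1$, then
\begin{equation}\label{hAB}
h(e)=\frac{A-B}{2+A+B},\qquad h(e^{-1})=-h(e).
\end{equation}

\medskip
{\bf Case 1.} Assume $q=7$. Let $\zeta$ be a root of the irreducible polynomial $t^3+2t-1$. Then $\zeta^7=4+3\zeta^2$ and $\zeta^{21}=1-2\zeta^7=\zeta^2$, so $\zeta$ has order $19$. The characteristic polynomial of $\zeta^4$ is $t^3-t^2+3t-1$. By \eqref{hAB},
\[
h(\zeta)=3,\qquad h(\zeta^{-1})=4,\qquad h(\zeta^4)=2,\qquad h(\zeta^{-4})=5.
\]
Every $n\in\F_7^*$ is a quotient $h(e)/h(f)$ of two of these values, and $f\ne\sigma(e)$ as before. Condition (a) reads $v^{42}=f/e$, and it has a solution $v$ that is a power of $\zeta$. Then $S(v)=1=1\cdot2\cdot4$, so (b) holds.

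\medskip
{\bf Case 2.} Assume $q=5$. Now $\Gamma_1$ and $\Gamma_3$ are the groups of $6$th and $126$th roots of unity, and $S(g)=g^{21}$. Let $\rho\in\F_{25}$ satisfy $\rho^2=3$. Then $\omega=2+\rho$ has order $3$, and $\omega^2=2-\rho$. For $\zeta$ of order $7$, the sums $\zeta+\zeta^2+\zeta^4$ and $\zeta^3+\zeta^5+\zeta^6$ are the roots $2\pm3\rho$ of $t^2+t+2$. Choose $\zeta$ so that the first sum is $2+3\rho$. Since $\sigma(\omega)=\omega$ and $\sigma(\zeta)=\zeta^2$, we obtain Table~\ref{tb5}.

\begin{table}[ht]
\caption{$q=5$: values of $h$}\label{tb5}
\renewcommand*{\arraystretch}{1.4}
\centering
\begin{tabular}{c|c|c|c}
\hline
$e$&$A$&$B$&$h(e)$\\ \hline
$\zeta$&$2+3\rho$&$2-3\rho$&$\rho$\\
$\zeta^{-1}$&$2-3\rho$&$2+3\rho$&$-\rho$\\
$\omega\zeta$&$3+3\rho$&$3-3\rho$&$2\rho$\\
$\omega\zeta^{-1}$&$\rho$&$-\rho$&$\rho$\\ \hline
\end{tabular}
\end{table}

The pairs
\[
(e,f)=(\zeta,\zeta),\quad(\omega\zeta,\omega\zeta^{-1}),\quad(\omega\zeta^{-1},\omega\zeta),\quad(\zeta,\zeta^{-1})
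\]
give $n=1,2,3,4$, respectively. In each of them $f\ne\sigma(e)$ and $f/e$ is a power of $\zeta$. Condition (a) reads $v^{30}=f/e$, and it has a solution $v$ that is a power of $\zeta$. Then $S(v)=1=1\cdot\omega\cdot\omega^2$, so (b) holds.
\end{proof}

\subsection{Summary of Class III}\

Combining Proposition~\ref{Tn} with \eqref{T0} and Propositions~\ref{q8} and \ref{q57}, we have the following theorem.

\begin{thm}\label{thmFin}
If $q\ge5$, a tensor over $\F_q$ in Class III has rank at most $5$.
\end{thm}

\section{Fields with at Most Four Elements}\label{sSmall}

A tensor is \emph{nonsingular} if $T(u,x,\cdot)\ne0$ for all nonzero rational $u$ and $x$. This holds if and only if one of the cubics $F_i$ has no rational point, and in that case none of them has one. The nonsingular tensors are the multiplication tensors of the three-dimensional division algebras, not assumed to be associative or unital.

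The three lines of $N(x-cx^q)$ are concurrent only when $N(c)=1$. So $T_n$ is nonsingular if and only if $n\ne1$.

The next lemma is the usual link between tensor rank and linear codes \cite{BCS}.

\begin{lem}\label{arc}
A nonsingular tensor has rank at least $5$. If it has a decomposition \eqref{dec} with $r=5$, then any three of the $a_i$ are independent, and the same holds for the $b_i$ and for the $c_i$.
\end{lem}

\begin{proof}
For $u\ne0$ the matrix $T(u,\cdot,\cdot)$ has rank $3$, so at least three of the $a_i(u)$ are nonzero. Any two of the $a_i$, and any three dependent ones, have a common zero $u\ne0$. The claims for the $a_i$ follow, and the others follow by symmetry.
\end{proof}

\begin{thm}\label{small}
If $q\le3$, every nonsingular tensor over $\F_q$ has rank $6$. If $q=4$, then $\rk T_n=6$ for $n\ne0,1$.
\end{thm}

\begin{proof}
By \eqref{56} and Lemma~\ref{arc}, it suffices to rule out a decomposition with $r=5$. Assume that there is one. Up to a projective transformation, each of the sequences $(a_i)$, $(b_i)$, $(c_i)$ is
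\[
(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(1,1,1),\quad(1,s,t),
\]
where $s,t\notin\{0,1\}$ and $s\ne t$. This is impossible for $q\le3$.

Let $q=4$ and $T=T_n$. There are only two choices of $(s,t)$, so two of the three sequences are projectively equivalent. After the corresponding two spaces are identified, the slices in the third direction span a three-dimensional space $\mathcal W$ of symmetric matrices. All nonzero members of $\mathcal W$ are invertible. In characteristic $2$, a symmetric $3\times3$ matrix with zero diagonal is alternating, hence singular. Therefore taking the diagonal is a bijection $\mathcal W\to k^3$.

By Lemma~\ref{points}, the determinant on $\mathcal W$ defines three conjugate lines. They are not concurrent, since there is no rational point. Let $Z\in\mathcal W\otimes\overline k$ be one of the three vertices. If $Z$ had rank $2$, we would have $\adj Z=zz^{\tp}$ with $z\ne0$. Since $Z$ is a singular point of the determinant,
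\[
0=\Tr(\adj(Z)Y)=z^{\tp}Yz=\sum_iz_i^2Y_{ii}\qquad\text{for all }Y\in\mathcal W,
\]
which forces $z=0$. So the three vertices have rank one, and $T$ has rank $3$ over $\overline k$.

Consequently, $T(\cdot,x,\cdot)$ has rank at most one for some point $x$ over $\overline k$. This $x$ is a singular point of $G$, and it is one of the $A_j$ by \eqref{dep}. But for $n\ne0$, each $A_j$ lies on only one of the three lines of $G$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $|k|\ge5$, Theorems~\ref{thmI}, \ref{thmII}, \ref{thmInf} and \ref{thmFin} give $R(k)\le5$. If $|k|\le4$, Theorem~\ref{small} gives $R(k)\ge6$. Now apply \eqref{56}.
\end{proof}

\begin{cor}
A three-dimensional division algebra over $k$ has tensor rank $5$ if $|k|\ge5$, or if $k=\F_4$ and the algebra is isotopic to $\F_{64}$. In all other cases it has tensor rank $6$.
\end{cor}

\begin{proof}
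A nonsingular tensor over $\F_4$ is in Class III, so it is equivalent to some $T_n$ with $n\ne1$. The claim now follows from Theorem~\ref{main}, Lemma~\ref{arc}, \eqref{T0} and Theorem~\ref{small}.
\end{proof}

\section{Examples}\label{sEx}

In both examples $K=k(\theta)$ with $\theta^3=d\in k$. Here $x_i$ and $y_i$ denote coordinates in the basis $1,\theta,\theta^2$, so that
\[
\varphi_1(xy)=x_0y_1+x_1y_0+d\,x_2y_2,\qquad\varphi_2(xy)=x_0y_2+x_1y_1+x_2y_0,
\]
and $x^\#=(x_0^2-d\,x_1x_2,\ d\,x_2^2-x_0x_1,\ x_1^2-x_0x_2)$.

\begin{exmp}\rm
Let $k=\mathbb Q$, $d=2$ and $\beta=x_0y_0+2x_1y_2-2x_2y_1$. Then
\[
G=x_0^3+2x_1^3-4x_2^3-2x_0x_1x_2
\]
has no nontrivial $2$-adic zero, so $T(K,\beta)$ is nonsingular. In the proof of Theorem~\ref{thmInf} we may take $b=1$, $z=\theta$ and $(s,t)=(0,1)$. This gives the five products
\begin{gather*}
\pi_1=x_2y_2,\qquad\pi_2=(x_0-x_1)(y_0-y_1),\qquad\pi_3=(x_0+x_1)(y_0+y_1),\\
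\pi_4=(x_0-x_2)(y_0-y_2),\qquad\pi_5=(x_1+2x_2)(2y_2-y_1).
\end{gather*}
The slices are
\begin{align*}
\varphi_1(xy)&=2\pi_1+\tfrac12(\pi_3-\pi_2),\\
\varphi_2(xy)&=\pi_1+\tfrac12(\pi_2+\pi_3)-\pi_4,\\
\beta(x,y)&=-4\pi_1+\tfrac12(\pi_2+\pi_3)+\pi_5.
\end{align*}
\end{exmp}

\begin{exmp}\rm
Let $k=\F_4=\F_2(\omega)$, where $\omega^2+\omega+1=0$, and let $d=\omega$. Taking $G=N(x-\theta x^4)$, we find that $T_\omega$ has slices
\[
\begin{bmatrix}0&1&0\\1&0&0\\0&0&\omega\end{bmatrix},\qquad
\begin{bmatrix}0&0&1\\0&1&0\\1&0&0\end{bmatrix},\qquad
\begin{bmatrix}\omega^2&\omega&1\\\omega^2&0&1\\\omega&1&0\end{bmatrix}.
\]
By Theorem~\ref{small}, these three matrices do not lie in the span of five rank one matrices over $\F_4$.
\end{exmp}

\end{document}
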